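\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Rm}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Sym}{\operatorname{Sym}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Generic Universal Rigidity on the Line\\ Implies Rigidity in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a graph on $n\ge2$ vertices all of whose generic frameworks on the line are universally rigid. We prove that $G$ is rigid in the plane. Hence $G$ has at least $2n-3$ edges, the number attained by $2$-lateration graphs. This answers a question of Jord\'an and Nguyen, for which the best previous bound was $3n/2$. We also prove the corresponding sharp bound for sensor networks with anchors.
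\end{abstract}

\section{Introduction}

A \emph{framework} $(G,p)$ in $\Rm^d$ consists of a graph $G=(V,E)$ and a map $p:V\to\Rm^d$. Two frameworks of $G$, possibly in different dimensions, are \emph{equivalent} if corresponding edges have equal lengths. A framework is \emph{universally rigid} if every equivalent framework is congruent to it. These are the frameworks that the semidefinite relaxation of the graph realization problem recovers exactly \cite{SY,ZSY}.

We call $p$ \emph{generic} if its coordinates are algebraically independent over $\mathbb Q$. A \emph{stress matrix} of $(G,p)$ is a symmetric matrix that vanishes at the non-adjacent pairs of distinct vertices and annihilates the all-ones vector and the coordinate vectors of $p$. Write $n=|V|$.

\begin{thm}[\cite{Con,Alf,GT}]
A generic framework in $\Rm^d$ with $n\ge d+2$ is universally rigid if and only if it has a positive semidefinite (PSD) stress matrix of rank $n-d-1$.
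\end{thm}

Such a matrix need not exist for a universally rigid framework that is merely in general position \cite{CG}. It does exist for the \emph{$(d+1)$-lateration graphs}, which are grown from $K_{d+1}$ by repeatedly adding a vertex of degree $d+1$.

\begin{thm}[\cite{ATY}; see also \cite{ZSY}]\label{lat}
Every general position framework in $\Rm^d$ of a $(d+1)$-lateration graph has a PSD stress matrix of rank $n-d-1$ and is universally rigid.
\end{thm}

Call $G$ \emph{generically universally rigid} in $\Rm^d$ if all its generic frameworks in $\Rm^d$ are universally rigid. Such a graph is a pattern of measurements that can be fixed before the points are known. By Theorem~\ref{lat}, $(d+1)n-\binom{d+2}{2}$ measurements suffice. Can fewer be enough?

This has been open even for $d=1$, where Jord\'an and Nguyen \cite[Question 3.6]{JN} asked whether $2n-3$ edges are necessary. No argument about a single generic framework can decide it. Every generically globally rigid graph has some universally rigid generic framework \cite{CGT}, and on the line this includes the cycle with $n$ edges. Dantas e Moura, Jord\'an and Silverman \cite{DJS} showed that generically universally rigid graphs on the line need not have a lateration-like construction, and may even be triangle-free. They also obtained the best lower bound known so far.

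\begin{thm}[\cite{DJS}]
A generically universally rigid graph in $\Rm^1$ with $n\ge6$ has at least $3n/2$ edges.
\end{thm}

The same paper proves the bound $2n-3$ under the stronger hypothesis that universal rigidity also holds when non-adjacent vertices are allowed to coincide.

In this paper we answer the question in the affirmative, and identify the reason: generic universal rigidity on the line forces rigidity in the plane. More precisely, every graph has an open set of placements on the line in which no distance is determined by the edge lengths unless it is forced by rigidity in the plane (Theorem~\ref{main}). We conjecture that generic universal rigidity in $\Rm^d$ implies rigidity in $\Rm^{d+1}$ for all $d$. Our proof covers only $d=1$.

The proof is an induction on systems of collinear rods, similar to the pin-collinear structures of \cite{JJ}. It uses Henneberg's vertex reductions and a form of the projective invariance studied in \cite{CG}. Treating a dense subconfiguration first, and then replacing it by a simpler object, is an idea taken from the potential method in graph colouring \cite{KY}. The main new step is Lemma~\ref{collapse}, which collapses part of a rod to a point and then undoes all the rigidity that the collapse has created.

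\section{Rod Systems and Lifts}

A \emph{rod system} $\cR$ on a finite set $V$ is a family of subsets of $V$, called \emph{rods}, each with at least two points. A rod with two points is a \emph{bar}, so a graph is a system of bars. For a nonempty $J\subseteq\cR$ with union $V(J)$, put
\[
\delta(J)=2|V(J)|-3-\sum_{R\in J}(2|R|-3).
\]
If a further rod $R$ meets $V(J)$ in $j$ points, then
\begin{equation}\label{add}
\delta(J\cup\{R\})=\delta(J)+3-2j .
\end{equation}
Call $J$ \emph{tight} if $\delta(J)=0$. The system is \emph{sparse} if $\delta(J)\ge0$ for all $J$, and \emph{strictly sparse} if $\delta(J)\ge1$ whenever $|J|\ge2$. Two rods of a sparse system share at most one point.

\begin{lem}\label{closure}
Let $\cR$ be sparse. Its maximal tight subfamilies partition $\cR$, and their unions form a strictly sparse system $\cl\cR$. If three points lie in no common rod of $\cl\cR$, then two of them can be joined by a new bar so that $\cR$ remains sparse.
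\end{lem}

\begin{proof}
If $J,J'$ are tight and $U=V(J)\cap V(J')$ has at least two points, then
\[
0\le\delta(J\cup J')=-\Big(2|U|-3-\sum_{R\in J\cap J'}(2|R|-3)\Big)\le0 .
\]
This gives the partition. A tight family of two or more rods of $\cl\cR$ would contradict maximality.

By (\ref{add}), a bar $xy$ can be added if and only if $x,y$ lie in no common rod of $\cl\cR$. Three distinct rods through the three pairs of a triple form a tight family, so they do not occur in $\cl\cR$.
\end{proof}

For a graph $G$, let $E_0$ be a maximal sparse set of edges. Every edge of $G$ lies in a rod of $\cl E_0$. By the theorem of Pollaczek-Geiringer and Laman \cite{PG,Lam}, a graph on $n\ge2$ vertices is generically rigid in $\Rm^2$ if and only if it contains a sparse set of $2n-3$ edges, and the rods of $\cl E_0$ are the vertex sets of the \emph{rigid components} of $G$ in the plane.

A \emph{parametrization} of $\cR$ assigns an injective function $p_R:R\to\Rm$ to each rod. Except at one point of the argument, the $p_R$ are restrictions of a single $p:V\to\Rm$. Let $K=K(\cR,p)$ be the space of functions $V\to\Rm$ that are affine in $p_R$ on every rod $R$. Let $\gamma_R\in K^*$ be the slope on $R$. We call the parametrization \emph{free} if
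\begin{itemize}
\item[(F1)] $\dim K=|V|-\sum_R(|R|-2)$, that is, the conditions defining $K$ are independent; and
\item[(F2)] the quadratic forms $\gamma_R^2$ on $K$ are linearly independent.
\end{itemize}
Freeness is unaffected by affine changes of the individual $p_R$. It is a maximal rank condition, so the non-free parametrizations are cut out by polynomial equations over $\mathbb Q$. Every parametrization of a graph is free.

\begin{lem}\label{free}
If $\cR$ is sparse, then every generic $p$ is free.
\end{lem}

\begin{proof}
It suffices to find one free $p$, and we use induction on $|V|$. Give each incidence of a point with a rod $R$ the weight $4-6/|R|$. The total weight is less than $4|V|$. Hence some point $v$ lies only in bars, at most three of them, or else in one larger rod and at most one bar.

Let $\cR'$ be obtained by deleting $v$ and its bars. It is sparse, and we take $p$ generic on $V-v$. In both cases (F1) passes from $\cR'$ to $\cR$.

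Suppose that $v$ lies only in bars, with other ends forming a set $W$. Then $f(v)$ is a free coordinate on $K$. A relation violating (F2) has the form
\[
\sum_{x\in W}\lambda_x(f(v)-f(x))^2+\sum_{R\in\cR'}\lambda_R\gamma_R(f)^2=0,
\]
where by induction not all $\lambda_x$ vanish. It forces $\sum\lambda_x=0$ and $\sum\lambda_xf(x)=0$ on $K(\cR',p)$. Taking $f=p$ shows that $|W|=3$ and that every $f$ is affine in $p$ on $W$. The first sum is then a nonzero multiple of $(f(a)-f(b))^2$, for any two points $a,b\in W$. By sparsity $W$ lies in no rod of $\cl\cR'$, so we can choose $a,b$ with $\cR'+ab$ sparse. This contradicts (F2) for $\cR'+ab$.

Suppose that $v$ lies in a larger rod $R$. Then $K\cong K(\cR',p)$, and we are done unless there is a bar $vc$. Take two points $a,b\in R-v$. By sparsity $a,b,c$ lie in no common rod of $\cl\cR'$, so we may assume that $\cR'+ac$ is sparse. As $p_v\to p_a$, the form $(f(v)-f(c))^2$ tends to $(f(a)-f(c))^2$. So (F2) for $\cR'+ac$ gives (F2) for $\cR$ when $p_v$ is near $p_a$.
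\end{proof}

For $p,\phi:V\to\Rm$ and $q:V\to\Rm^D$, define the \emph{intervals}
\[
N_{xy}=\|q_x-q_y\|^2-(p_x-p_y)(\phi_x-\phi_y).
\]
These are the squared distances of the points $(p_x,q_x,\phi_x)$ in Minkowski space. Let $p$ be injective on each rod. A \emph{lift} of $\cR$ at $p$ is a pair $(q,\phi)$, with $D$ arbitrary, such that the coordinate functions of $q$ span $K(\cR,p)$ and $N_{xy}=0$ whenever $x,y$ lie in a common rod. It is \emph{faithful} if $N_{xy}\ne0$ for all other pairs of distinct points.

The intervals depend on $q$ only through its Gram tensor $\Gamma(q)=\sum_i q^{(i)}\otimes q^{(i)}\in\Sym^2K$, which we regard as a quadratic form on $K^*$. So a lift is the same as a strictly feasible solution of the semidefinite program
\begin{equation}\label{sdp}
\Gamma\in\Sym^2K,\quad \Gamma\succ0,\quad\phi\in K,\qquad
\Gamma(\gamma_R)=\gamma_R(\phi)\quad\forall R\in\cR .
\end{equation}
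If $p$ is free, then by (F2) the values $\Gamma(\gamma_R)$ can be adjusted independently, and by (F1) the space $K$ varies smoothly with $p$. Small errors in (\ref{sdp}) can therefore be removed by a change of $\Gamma$ of the same order. In particular, lifts persist under small changes of a free $p$. For a graph we have $K=\Rm^V$, and the intervals of the non-edges can be perturbed independently. So any lift of a graph can be made faithful.

We use three transformations, each checked by direct computation.
\begin{itemize}
\item The \emph{shear} by a vector $\xi$ replaces $(q,\phi)$ by $(q-\xi p,\ \phi-2\langle\xi,q\rangle+\|\xi\|^2p)$ and preserves $N$. For a lift, the new $\phi$ has slope $\|\gamma_R(q)-\xi\|^2$ on $R$.
\item The \emph{swap} exchanges $p$ and $\phi$ and preserves $N$.
\item The \emph{inversion} at $z\notin p(V)$ replaces $(p,q,\phi)$ by
\[
\Big(\frac{-1}{p-z},\ \frac{q}{p-z},\ \phi-\frac{\|q\|^2}{p-z}\Big)
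\]
and divides $N_{xy}$ by $(p_x-z)(p_y-z)$.
\end{itemize}
Let $\cM$ be the group of orientation-preserving M\"obius transformations of $\Rm\cup\{\infty\}$. Inversions and the maps $(p,q)\mapsto(\lambda p+\mu,\sqrt\lambda\,q)$, $\lambda>0$, show that any $g\in\cM$ with no pole in $p(V)$ carries lifts at $p$ to lifts at $g\circ p$. The sign of $N_{xy}$ changes exactly when the pole lies between $p_x$ and $p_y$. When $p$ is to remain generic, we take $g$ with rational coefficients.

\section{Main Result}

We prove the following theorem at the end of this section.

\begin{thm}\label{main}
For every graph $G$ there is a nonempty open set of $p\in\Rm^V$ with the following property. Some framework equivalent to $(G,p)$ changes the distance of every pair of vertices that lies in no common rigid component of $G$ in the plane.

Consequently, a generically universally rigid graph in $\Rm^1$ with $n\ge2$ vertices is rigid in $\Rm^2$ and has at least $2n-3$ edges.
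\end{thm}

The induction requires control over the positions of the points on each rod. A \emph{shape} for a rod $R$ is a nonempty, open, $\cM$-invariant set of injective maps $R\to\Rm\cup\{\infty\}$. A bar has only one shape.

\begin{prop}\label{key}
Let $\cR$ be strictly sparse, and fix a shape $\cO_R$ for each rod. Then $\cR$ has a faithful lift at some generic $p$ with $p|_R\in\cO_R$ for all $R$.
\end{prop}

\subsection{A Collapsing Procedure}

We write $V/A$ and $R/A$ for the sets obtained by identifying the points of $A$ to a single point $w$. Functions on $V/A$ are regarded as functions on $V$ that are constant on $A$.

\begin{lem}\label{collapse}
Let $\cR$ be strictly sparse on $V$, and assume Proposition~\ref{key} for all systems on fewer points. Let $R\in\cR$ and $A\subsetneq R$ with $|A|\ge2$. Fix shapes $\cO_{R'}$ for the rods $R'\ne R$, a shape $\cO$ for $R/A$, and a nonempty open set $\Theta$ of injective maps $A\to\Rm$.

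Then there are $p^0:V/A\to\Rm$ with $p^0|_{R/A}\in\cO$, and $\theta\in\Theta$, such that the following holds for all small rational $t>0$. With $\theta$ extended by zero, $p^t=p^0+t\theta$ is generic, satisfies $p^t|_{R'}\in\cO_{R'}$ for $R'\ne R$, and carries a faithful lift of $\cR$.

Suppose moreover that $A=\{a,b\}$, that $\Theta$ consists of all injective maps, and that $c$ is a point sharing no rod with $a$ or $b$. Then we can also arrange that $N_{ac}N_{bc}>0$.
\end{lem}

\begin{proof}
\emph{Step 1: the collapsed system.}
Let $\cR/A$ be the image of $\cR$ on $V/A$. The value $\delta(J)$ is unchanged if $R\in J$ or if $V(J)$ misses $A$. Otherwise it drops by $2(j-1)$, where $j=|V(J)\cap A|$. In that case (\ref{add}) gives
\[
1\le\delta(J\cup\{R\})\le\delta(J)+3-2j,
\]
so $\delta(J)\ge2(j-1)$. Hence $\cR/A$ is sparse. Every tight family in it with two or more rods covers $w$ and omits $R/A$.

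The rods of $\cR^*=\cl(\cR/A)$ are therefore $R/A$, some further rods $T_1,\dots,T_m$ through $w$, and some rods of $\cR$ that miss $A$. The rods through $w$ have no other point in common. Let $J_k\subseteq\cR$ be the family whose image $J_k/A$ is the maximal tight family with union $T_k$. Put $\hat T_k=(T_k-w)\cup A$.

\medskip
\emph{Step 2: solving the families that became tight.}
Let $p:T_k\to\Rm$ and $\theta:A\to\Rm$. An \emph{anchored lift} for $(p,\theta)$ is a pair $(q,\phi)$ on $\hat T_k$ such that
\begin{itemize}
\item $q$ is constant on $A$, and its coordinates span $K(J_k/A,p)$;
\item $\phi-\theta$ is constant on $A$;
\item for $x\neq y$, we have $N_{xy}=0$ exactly when $x,y$ both lie in $A$ or in a rod of $J_k$.
\end{itemize}

We claim that there are a nonempty open $\Theta'\subseteq\Theta$ and shapes $\cO_{T_k}$ with the following property. For every finite-valued $p\in\cO_{T_k}$, we have $p|_{R'}\in\cO_{R'}$ for $R'\in J_k$, and there is an anchored lift for $(p,\kappa\theta)$ whenever $\theta\in\Theta'$ and $\kappa>0$. Under the additional hypothesis of the lemma, if $c\in T_k$, this anchored lift has $N_{ac}N_{bc}>0$.

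Consider the system $\cH=\{A\}\cup J_1\cup\dots\cup J_m$ on $U=V(\cH)$. It is strictly sparse by (\ref{add}), because $A\subset R$. Since $U$ misses $R\setminus A$, Proposition~\ref{key} applies to it, with the shape $\cM\Theta$ for $A$. We obtain a faithful lift $(q,\phi)$ at a generic $\hat p$. After a M\"obius transformation we have $\hat p|_A\in\Theta$. Under the additional hypothesis, if $c\in U$, we choose the transformation so that $N_{ac}N_{bc}>0$. This is possible because a pole between $\hat p_a$ and $\hat p_b$ reverses the sign of this product.

Shear by $\xi=\gamma_A(q)$, and call the result $(\tilde q,\tilde p)$. Both functions are constant on $A$. On any other rod $R'$ of $\cH$, the function $\tilde p$ is affine in $\hat p$ with slope $\|\gamma_{R'}(q)-\xi\|^2$. This slope is positive, since $q$ spans $K(\cH,\hat p)$ and $\gamma_{R'}\ne\gamma_A$ by (F2). In particular $\tilde p|_{R'}\in\cO_{R'}$.

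Let $\cH'$ be the image of $\cH-A$ on $U/A$. Then $K(\cH',\tilde p)$ consists of the elements of $K(\cH,\hat p)$ that are constant on $A$. It is spanned by the coordinates of $\tilde q$, because $f\mapsto f-\gamma_A(f)\hat p$ is a projection onto it. Now swap. The pair $(\tilde q,\hat p)$ satisfies the three conditions above on all of $U$, with $\cH-A$ in place of $J_k$, for the data $(\tilde p,\hat p|_A)$.

The parametrization $\tilde p$ of $\cH'$ is free. Indeed, on each rod it is affinely equivalent to the parametrization induced by $\hat p$. The latter is free for generic $\hat p$, since by Lemma~\ref{free} it is free for some $\hat p$ that is constant on $A$.

It follows that the solution persists for all $(p,\theta)$ near $(\tilde p,\hat p|_A)$. By (F1) we can adjust $q$ and $\phi$ so that they are affine on the rods and $\phi$ takes the new values on $A$. By (F2) we can then correct $\Gamma(q)$. Choose an open box of such data in which $p$ is injective on $U/A$ and the shape conditions hold. Let $\Theta'$ be its projection to $\Rm^A$, and let $\cO_{T_k}$ be the $\cM$-orbit of its projection to $\Rm^{T_k}$.

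Restriction to $\hat T_k$ gives anchored lifts, since every element of $K(J_k/A,p)$ extends by a constant to $U/A$. M\"obius transformations preserve anchored lifts and the sign of $N_{ac}N_{bc}$, as $p$ and $q$ are constant on $A$. Finally, $(q,\phi)\mapsto(\sqrt\kappa\,q,\kappa\phi)$ replaces $\theta$ by $\kappa\theta$. This proves the claim.

\medskip
\emph{Step 3: separating the points of $A$.}
Apply Proposition~\ref{key} to $\cR^*$ with the shapes $\cO$, $\cO_{T_k}$ and $\cO_{R'}$. We obtain a faithful lift $(q^0,\phi^0)$ at a generic $p^0$. Choose $\theta\in\Theta'$ algebraically independent over $\mathbb Q(p^0)$. For small rational $t>0$, the map $p^t$ is generic and satisfies the shape conditions.

Put $K'=K(\cR^*,p^0)\subseteq K^0=K(\cR/A,p^0)$. By Lemma~\ref{free}, $p^0$ is free for both systems. Consider the linear equations
\[
f(x)=\alpha_{R'}+s_{R'}\,p^t_x\qquad(x\in R'\in\cR)
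\]
in the unknowns $f,\alpha,s$. At $t=0$ their solution space is $K^0$, and (F1) shows that they are independent. So there are linear isomorphisms $f\mapsto f^t$ from $K^0$ to $K(\cR,p^t)$, equal to the identity at $t=0$, under which all values and slopes depend smoothly on $t$. Let $(q^t,\phi^t)$ be the image of $(q^0,\phi^0)$.

Fix $k$. Put $\xi_k=\gamma_{T_k}(q^0)$ and $\kappa_k=\|\gamma_{R/A}(q^0)-\xi_k\|^2$. By (F2), $\kappa_k>0$. Shear $(q^t,\phi^t)$ by $\xi_k$ with respect to $p^t$, and subtract constants so that both functions vanish on $\hat T_k$ at $t=0$. On $\hat T_k$ the sheared $q^t$ is then $O(t)$. The sheared $\phi^t$ equals $t\psi_k+O(t^2)$, where $\psi_k$ is affine in $p^0$ on every rod of $J_k$. Its slope on $R$ is $\kappa_k+O(t)$, so $\psi_k-\kappa_k\theta$ is constant on $A$. Shears preserve intervals, so the intervals of $(q^t,\phi^t)$ at $p^t$ are
\begin{equation}\label{first}
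-t\,(p^0_x-p^0_y)(\psi_k(x)-\psi_k(y))+O(t^2)\qquad(x,y\in\hat T_k).
\end{equation}

\medskip
\emph{Step 4: cancelling the errors.}
Take anchored lifts $(q_k,\phi_k)$ for $(p^0|_{T_k},\kappa_k\theta)$, with intervals $N^k$ and with the $q_k$ in mutually orthogonal coordinate spaces. The restriction map
\[
K^0/K'\longrightarrow\bigoplus_k K(J_k/A,p^0)/\operatorname{span}(1,p^0)
\]
is injective by the definition of $K'$, and bijective by the dimension formula (F1). So there is a map $q^1$ with coordinates in $K^0$ that agrees with $q_k$ on each $T_k$, up to an affine function of $p^0$. The coordinates of $q^0$ and $q^1$ together span $K^0$.

Shear $(q_k,\phi_k)$ so that $q^1-q_k$ is constant on $T_k$. This changes neither $N^k$ nor the differences of $\phi_k$ on $A$. Hence $\phi_k-\psi_k$ is constant on $A$ and belongs to $K(J_k/A,p^0)$. Choose $\phi^1\in K^0$ and numbers $\lambda_k$ such that
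\[
\phi^1=\phi_k-\psi_k+\lambda_kp^0+\text{const}\quad\text{on }T_k .
\]

For $\Gamma_2\in\Sym^2K'$, consider
\[
\Gamma=\Gamma(q^0)+t\,\big(\Gamma(q^1)+\Gamma_2\big),\qquad\phi=\phi^0+t\phi^1,
\]
transported to $K(\cR,p^t)$ by $f\mapsto f^t$. By (\ref{first}), the intervals on $\hat T_k$ are
\begin{equation}\label{second}
N_{xy}=t\,N^k_{xy}+t\,\big(\Gamma_2(\gamma_{T_k})-\lambda_k\big)(p^0_x-p^0_y)^2+O(t^2).
\end{equation}
For a rod $R'$ of $\cR$ outside all the $J_k$, including $R'=R$, the error in (\ref{sdp}) is $t\,(\text{const}+\Gamma_2(\gamma_{R'}))+O(t^2)$. These rods correspond to the rods of $\cR^*$ other than the $T_k$. By (F2) for $\cR^*$, we can choose $\Gamma_2$ to cancel all these first-order errors and to satisfy $\Gamma_2(\gamma_{T_k})=\lambda_k$ for every $k$.

Every equation in (\ref{sdp}) now holds up to $O(t^2)$. By (F2) for $\cR/A$, a further change of $\Gamma$ by $O(t^2)$ makes them all exact. Since $q^0$ spans $K'$, for small $t$ we have
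\[
\Gamma(q^0)+t\,\big(\Gamma(q^1)+\Gamma_2\big)\succeq\tfrac12\Gamma(q^0)+t\,\Gamma(q^1).
\]
The least eigenvalue of the right side is at least a positive constant times $t$. So the corrected $\Gamma$ is positive definite, and we have a lift.

Let $x,y$ lie in no common rod of $\cR$. If they lie in a common $\hat T_k$, then $N_{xy}=tN^k_{xy}+O(t^2)\ne0$ by (\ref{second}). Otherwise their images lie in no common rod of $\cR^*$, and $N_{xy}$ tends to a nonzero interval of $(q^0,\phi^0)$. Thus the lift is faithful for small $t$.

For the last assertion, if $c\in T_k$ then $N_{ac}N_{bc}=t^2N^k_{ac}N^k_{bc}+O(t^3)>0$. If $c$ lies in no $T_k$, then $N_{ac}$ and $N_{bc}$ have the same nonzero limit.
\end{proof}

\subsection{Adding a Vertex}

\begin{lem}\label{vertex}
Let $v$ be a vertex of a graph $G$ with neighbourhood $W$, and let $G-v$ have a lift at a generic $p$. Suppose that one of the following holds:
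\begin{itemize}
\item $|W|\le1$;
\item $W=\{a,b\}$ and $N_{ab}\ne0$;
\item $W=\{a,b,c\}$ and $N_{ab}N_{bc}N_{ca}>0$.
\end{itemize}
Then $G$ has a faithful lift at a generic extension of $p$.
\end{lem}

\begin{proof}
We extend the lift so that $q_v$ has a nonzero component along a new unit vector $e$. The coordinates of $q$ then span $\Rm^V$, and faithfulness follows by perturbation. If $|W|\le1$, choose $p_v$ and $q_v$, and solve the at most one equation for $\phi_v$.

Otherwise consider the symmetric form $h(y,y')=-\frac12\sum_{x,x'\in W}y_xy'_{x'}N_{xx'}$ on $\Rm^W$. Let $Y$ be the $h$-orthogonal complement of the affine dependencies of $p|_W$. If $|W|=2$, then $Y=\Rm^W$ and $h$ is indefinite. If $|W|=3$, then $h$ has trace zero and negative determinant, so it has two positive eigenvalues. The affine dependency $y^0$ satisfies $h(y^0,y^0)=\|\sum y^0_xq_x\|^2>0$, so $h$ is again indefinite on $Y$.

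In both cases $y\mapsto(\sum y_x,\sum y_xp_x)$ is an isomorphism $Y\to\Rm^2$. We can therefore choose $y\in Y$ with $\sum y_x=1$ and $\eta=h(y,y)>0$, such that $p_v=\sum y_xp_x$ is transcendental over $\mathbb Q(p)$.

Let $z=\sum_{x\in W}y_x(p_x,q_x,\phi_x)$. The interval from $z$ to $x\in W$ is $\eta+\sum_{x'}y_{x'}N_{xx'}$. Since $y\in Y$, this is an affine function of $p_x$, and its $y$-weighted average is $-\eta$. So it equals $-\eta+\beta(p_x-p_v)$ for some $\beta$. Placing $v$ at $z+(0,\sqrt\eta\,e,-\beta)$ makes all the intervals from $v$ to $W$ vanish.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
We use induction on $|V|$. The case $|V|\le1$ is trivial.

Suppose that some rod $R$ has at least three points. Pick $u\in R$ and put $A=R-u$, so that $R/A$ is a bar. Let $\Theta$ be the set of $\theta:A\to\Rm$ whose extension by $u\mapsto\infty$ lies in $\cO_R$. Apply Lemma~\ref{collapse}. An increasing affine map takes $p^t|_R$ to the map that equals $\theta$ on $A$ and $(p^0_u-p^0_w)/t$ at $u$. This lies in $\cO_R$ for small $t$, and we are done.

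Now let $\cR$ be a graph $G$. It has no triangle, and it has a vertex $v$ of degree at most three. If the degree is at most two, apply induction to $G-v$ and then Lemma~\ref{vertex}. So let $v$ have three neighbours $a,b,c$. By Lemma~\ref{vertex}, it suffices to find a lift of $G-v$ at a generic $p$ with $N_{ab}N_{bc}N_{ca}>0$.

The graph $G-v+ab$ is sparse. Let $\cR^+$ be its closure, and let $Q$ be the rod of $\cR^+$ containing $a$ and $b$. Every tight family with two or more bars contains $ab$, so the other rods of $\cR^+$ are edges of $G-v$.

If $Q=\{a,b\}$, induction gives a faithful lift of $G-v+ab$. It has $N_{ab}=0$ and $N_{bc}N_{ca}\ne0$. Perturbing $N_{ab}$ to the appropriate sign finishes this case.

Otherwise $Q=V(J)$ for a family $J$ of edges of $G-v$ with $\delta(J)=1$, where $J+ab$ is the maximal tight family containing $ab$. We have $c\notin Q$, since otherwise $J$ and the three edges at $v$ would form a tight family in $G$.

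By induction $J$ has a faithful lift at a generic map $p$ on $Q$. After an inversion we may assume that $N_{ab}>0$. With $e$ a new unit vector, shear by
\[
\xi=\frac{q_a-q_b+\sqrt{N_{ab}}\;e}{p_a-p_b}.
\]
The new $q$ still spans $\Rm^Q$, because its last coordinate is a nonzero multiple of $p$. It satisfies $\|q_a-q_b\|^2=N_{ab}$, so the new $\phi$ has $\phi_a=\phi_b$. The new $\phi$ also has positive slope on every bar of $J$, because $\xi$ has a component along $e$.

Swapping gives a lift of $J$ with $N_{ab}>0$ at a map $\tilde p$ with $\tilde p_a=\tilde p_b$. Such lifts persist on an open box $B\subset\Rm^Q$ containing $\tilde p$. Put $A=\{a,b\}$. Let $\cO$ be the $\cM$-orbit of the set of maps in $B$ that are constant on $A$ and injective on $Q/A$.

Apply Lemma~\ref{collapse} to $\cR^+$, with the rod $Q$, the set $A$, the shape $\cO$ and the point $c$. For small $t$ it gives a lift $(q^+,\phi^+)$ of $\cR^+$ at the generic map $p=p^t$, with $N_{ac}N_{bc}>0$.

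Write $p^0|_Q=g\circ p'$ with $g\in\cM$, $p'\in B$ and $p'_a=p'_b$. For small $t$, the map $g^{-1}\circ p|_Q$ lies in $B$, and the pole of $g$ is not between its values at $a$ and $b$. Hence $J$ has a lift $(q^1,\phi^1)$ at $p|_Q$ with $N^1_{ab}>0$. Extend $q^1$ and $\phi^1$ by zero outside $Q$, and set
\[
\Gamma=\Gamma(q^+)+\varepsilon\big(\Gamma(q^1)+\Gamma_2\big),\qquad
\phi=\phi^++\varepsilon\phi^1 .
\]
Here $\Gamma_2\in\Sym^2K(\cR^+,p)$ is chosen by (F2) so that $\Gamma_2(\gamma_Q)=0$ and (\ref{sdp}) holds on the edges outside $J$. On $Q$ the intervals are $\varepsilon N^1$, so (\ref{sdp}) holds on $J$ as well.

The coordinates of $q^+$ and $q^1$ together span $\Rm^{V-v}$. As in Step 4, it follows that $\Gamma\succ0$ for small $\varepsilon>0$. This is a lift of $G-v$ with $N_{ab}>0$ and $N_{ac}N_{bc}>0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The rigid components of $G$ in the plane form a strictly sparse system $\cR=\cl E_0$. By Proposition~\ref{key} and Lemma~\ref{free}, $\cR$ has a faithful lift $(q,\phi)$ at every $p$ in some nonempty open set.

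Since $q$ spans $K$, we have $\phi=\langle\beta,q\rangle$ for some vector $\beta$. For small $\varepsilon>0$ define
\[
\bar p_x=\Big(p_x-\tfrac\varepsilon2\phi_x,\ \ \sqrt\varepsilon\,\big(I-\tfrac\varepsilon4\beta\beta^T\big)^{1/2}q_x\Big).
\]
Expanding gives
\begin{equation}\label{dist}
\|\bar p_x-\bar p_y\|^2=(p_x-p_y)^2+\varepsilon N_{xy}.
\end{equation}
Every edge of $G$ lies in a rod, so $(G,\bar p)$ is equivalent to $(G,p)$. By faithfulness, every pair that lies in no common rod changes its distance.

The open set contains generic points. So if $G$ is generically universally rigid, then every pair lies in a common rod. By Lemma~\ref{closure}, $V$ is then a single rod. Hence $|E_0|=2n-3$ and $G$ is rigid in $\Rm^2$.
\end{proof}

The proof also bounds the ranks of the stress matrices.

\begin{cor}
Let $R_1,\dots,R_m$ be the vertex sets of the rigid components of $G$ in the plane. For a nonempty open set of $p\in\Rm^V$, every PSD stress matrix of $(G,p)$ has rank at most $\sum_i(|R_i|-2)$. In particular, if every $k\ge3$ vertices of $G$ span at most $2k-4$ edges, then these frameworks have no nonzero PSD stress matrix.
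\end{cor}

\begin{proof}
The quadratic energy of a stress matrix $\Omega$ depends only on the edge lengths and vanishes at $p$. So it vanishes at $\bar p$. If $\Omega$ is PSD, it therefore annihilates the coordinates of $\bar p$. These span $K$, whose codimension is given by (F1).
\end{proof}

\section{Sensor Networks with Anchors}

A sensor network on the line has $m\ge2$ \emph{anchors} with known positions, and $n$ \emph{sensors}. Some sensor--sensor and sensor--anchor distances are measured. The network is \emph{uniquely localizable} if, with the anchors held fixed, the measurements determine the sensor positions in every Euclidean space containing the line \cite{SY}. Lateration achieves this for all generic placements with $2n$ measurements. Fewer are never enough, even if the anchors are placed favourably.

\begin{thm}
Let $\mathcal U\subseteq\Rm^m$ be nonempty and open. Suppose that a network is uniquely localizable for every generic placement whose anchor positions lie in $\mathcal U$. Then it has at least $2n$ measurements.
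\end{thm}

\begin{proof}
Let $G$ consist of the measured pairs together with all pairs of anchors. Then the anchors lie in a single rod $R$ of $\cl E_0$. Give $R$ the shape generated by the injective maps whose anchor positions lie in $\mathcal U$. Proposition~\ref{key}, followed by a M\"obius transformation, gives a faithful lift at a generic $p$ with anchor positions in $\mathcal U$.

The framework $\bar p$ in (\ref{dist}) preserves the distances between anchors. So a rigid motion returns the anchors to their given positions. By unique localizability no distance has changed, and faithfulness then forces $R=V$. Thus $|E_0|=2(n+m)-3$. By sparsity, at most $2m-3$ of these edges join two anchors.
\end{proof}

\section{Examples}

\noindent{\bf Example 1.}
Let $G$ be the cycle $1234$ and let $p=(0,2,1,3)$. Put
\[
q_1=q_3=(0,0),\quad q_2=(2,0),\quad q_4=(0,2\sqrt3),\quad\phi=(0,2,-2,4).
\]
The four edges have interval $0$, while $N_{13}=2$ and $N_{24}=14$. Appending the coordinates $1$ and $p$ to $q$, and adding $p$ to $\phi$, leaves $N$ unchanged and gives a faithful lift. By (\ref{dist}), the framework unfolds into tetrahedra in which the two non-edges have squared lengths $1+2\varepsilon$ and $1+14\varepsilon$.

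\medskip
\noindent{\bf Example 2.}
The graph of the cube has $12=2\cdot8-4$ edges and is strictly sparse. Let $v$ have neighbours $a,b,c$, and let $x$ be the second common neighbour of $a$ and $b$. Replacing $v$ by the edge $ab$ creates the rod $Q=\{a,x,b\}$. On the line this triangle is universally rigid, so $N_{ab}$ cannot be perturbed in both directions.

The proof instead collapses $a$ and $b$. This leaves $K_{2,3}$ with one additional vertex $c$ of degree two, which has a faithful lift. Separating $a$ from $b$ gives $N_{ac}N_{bc}>0$. Unfolding the path $axb$ gives $N_{ab}>0$. Lemma~\ref{vertex} then restores $v$.

\medskip
\noindent{\bf Example 3.}
Proposition~\ref{key} fails for systems that are only sparse, even if no three rods form a triangle. Take rods $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$ joined by the bars $a_ib_i$. This is the triangular prism.

Suppose that it has a faithful lift, in which $q$ has slopes $\xi$ and $\xi'$ on the two rods. Extend both rods to lines. The interval between their points with parameters $s$ and $s'$ is affine in each variable separately. So its zero set is the graph of the M\"obius transformation taking $p_{a_i}$ to $p_{b_i}$ for each $i$. If $\zeta$ is the slope of $q$ on the bar $a_1b_1$, implicit differentiation there gives
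\[
\frac{ds'}{ds}=\frac{\|\xi-\zeta\|^2}{\|\xi'-\zeta\|^2}>0 .
\]
The two rods must therefore have the same cyclic orientation, and their shapes cannot be prescribed independently. This is why the induction replaces every tight family by a rod.

\end{document}
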